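# A uniform converse to the Andreotti–Grauert theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demailly proved that the volume of a line bundle on a projective manifold is the infimum of the Morse integrals of index $0$ of its curvature forms. This is now known for every real $(1,1)$-class on a compact Kähler manifold. We show that a single potential almost attains the infimum for all members of any increasing family of closed forms. Thus, given a Kähler form $\omega$, every class $\alpha$ contains a form $u$ such that the Morse integral of $u+t\omega$ is within $\varepsilon$ of the volume for all real $t$. Moreover, the volume of a difference of Kähler classes is computed by differences of Kähler forms in these classes. We also prove that uniformity fails in degree $1$, and that on an $n$-fold it fails for linear families of dimension greater than $n^2$.

**Mathematics Subject Classification.** 32J25, 32L10, 32U05, 14C20.

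**Key words.** Holomorphic Morse inequalities, volume, asymptotic cohomology, plurisubharmonic envelope, contact set, obstacle problem.

## 1. Main results

Let $X$ be a connected compact complex manifold of dimension $n$. All $(1,1)$-forms are real, $dd^c=\frac{i}{2\pi}\partial\overline\partial$, and $\{\theta\}$ is the Bott–Chern class of a closed form $\theta$. We compare the following quantities.

**(1.1) Definition.**

(i) *For a $(1,1)$-form $u$, let $X(u,q)$ be the set where $u$ is nondegenerate with exactly $q$ negative eigenvalues. The $q$-th Morse integral of $u$ is*
$$M_q(u)=\int_{X(u,q)}(-1)^qu^n .$$

(ii) *The asymptotic cohomology of a line bundle $L$ is*
$$\widehat h^q(X,L)=\limsup_{k\to+\infty}\ \frac{n!}{k^n}\,h^q(X,L^{\otimes k}).$$
*It extends to $\mathbb Q$-line bundles by homogeneity.*

(iii) *The volume of a class $\alpha$ is $\operatorname{Vol}(\alpha)=\sup_T\int_XT_{\rm ac}^n$, where $T$ ranges over the closed positive currents in $\alpha$ and $T_{\rm ac}$ is the absolutely continuous part. If $\alpha$ is not pseudoeffective, i.e. if there is no such $T$, we put $\operatorname{Vol}(\alpha)=0$.*

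Suppose that $X$ is Kähler. By Boucksom [Bou02], the volume is then a continuous function on $H^{1,1}(X,\mathbb R)$, equal to $\alpha^n$ on nef classes and to $\widehat h^0(X,L)$ on $c_1(L)$. The holomorphic Morse inequalities [Dem85] and their analogue for the volume ([Dem10], Theorem 1.18 (a); see also [DNT21]) state that, for smooth $u$,
$$\widehat h^q(X,L)\le M_q(u)\quad\text{if }u\in c_1(L),\qquad\quad \operatorname{Vol}(\alpha)\le M_0(u)\quad\text{if }u\in\alpha. \tag{1.2}$$
Demailly asked whether these bounds become equalities after minimizing over $u$. This would be an asymptotic converse to the vanishing theorem of Andreotti and Grauert [AG62]. In degree $0$ the answer is known.

**(1.3) Theorem** ([Dem11], [WN19], [Tos26], [LMMQ26]). *On a compact Kähler manifold, $\operatorname{Vol}(\alpha)=\inf_{u\in\alpha}M_0(u)$ for every class $\alpha$.*

For line bundles on projective manifolds this is the main theorem of [Dem11]. As Kołodziej and Tosatti explain in [KT21], Demailly's proof applies whenever approximate Zariski decompositions satisfy the orthogonality estimate. That estimate is due to Witt Nyström [WN19] for real classes on projective manifolds, and to Tosatti [Tos26] on Kähler manifolds. A direct proof of Theorem 1.3 was given by Liu, Ma, Marinescu and Qin ([LMMQ26], Proposition 5.3).

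These results treat one class at a time. They do not say whether a nearly optimal metric on $L$ can remain nearly optimal after twisting by the powers of a given positive line bundle. Our main result is that it can, and that the best possible lower bound on the curvature can be imposed at the same time.

**(1.4) Theorem.** *Let $X$ be a compact Kähler manifold. Let $(\theta_t)_{t\le t_0}$ be smooth closed $(1,1)$-forms such that $\theta_t\le\theta_{t'}$ for $t\le t'$ and such that $\{\theta_t\}$ depends continuously on $t$. For every $\varepsilon>0$ there is a function $\varphi\in C^\infty(X,\mathbb R)$, independent of $t$, such that*
$$\operatorname{Vol}(\{\theta_t\})\le M_0(\theta_t+dd^c\varphi)\le \operatorname{Vol}(\{\theta_t\})+\varepsilon\qquad\text{for all }t\le t_0 .$$
*If $\{\theta_{t_0}\}$ is a Kähler class, one can require in addition that $\theta_{t_0}+dd^c\varphi>0$.*

Theorem 1.3 is the case of a constant family, and it is not used in the proof. For finite families the upper bound holds on every compact complex manifold (Proposition 3.1). Since $M_n(u)=M_0(-u)$, there is a corresponding statement in degree $n$.

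**(1.5) Corollary.** *Let $(X,\omega)$ be a compact Kähler manifold and let $\alpha\in H^{1,1}(X,\mathbb R)$.*

(i) *Let $t_0$ be any number such that $\alpha+t_0\{\omega\}$ is Kähler. For every $\varepsilon>0$ there is a smooth form $u\in\alpha$ with $u>-t_0\omega$ and*
$$0\le M_0(u+t\omega)-\operatorname{Vol}(\alpha+t\{\omega\})\le\varepsilon\qquad\text{for all }t\in\mathbb R .$$

(ii) *If $\alpha$ is Kähler, then*
$$\operatorname{Vol}(\alpha-t\{\omega\})=\inf_{\omega'}\int_X\prod_{j=1}^n(\lambda_j-t)^+\ \omega^n ,$$
*where $\omega'$ ranges over the Kähler forms in $\alpha$ and the $\lambda_j$ are its eigenvalues with respect to $\omega$. There is a minimizing sequence which does not depend on $t$, and along which the convergence is uniform in $t\in\mathbb R$.*

The proof uses no modification of $X$. Its ingredients are:

- (a) a Hahn–Banach argument, in the spirit of Lamari [Lam99] and of [Tos26], which approximates a plurisubharmonic envelope by the envelope attached to one linear elliptic operator;
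- (b) the $W^{2,p}$ regularity of the corresponding obstacle problem, obtained by an exponential penalization as in Berman's work [Ber19];
- (c) an induction along the family, from the smallest form to the largest.

Linear equations were already used to control $M_0$ in [Dem11] and [LMMQ26]. The advantage of an obstacle problem is that, at almost every point, it either leaves the form unchanged or destroys its positivity. Later steps of the induction therefore cannot spoil earlier ones.

When the forms vary in a direction of rank one, we obtain all degrees at once.

**(1.6) Corollary.** *Let $f:X\to B$ be a surjective holomorphic map from a projective manifold to a smooth curve, and let $L$ be an $f$-ample line bundle. Let $F$ be the pull-back of a positive hermitian line bundle on $B$, and let $\gamma$ be the curvature form of $F$. For every $\varepsilon>0$ there is a smooth form $u\in c_1(L)$ such that*
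$$0\le M_q(u+t\gamma)-\widehat h^q(X,L+tF)\le\varepsilon\qquad\text{for all }t\in\mathbb Q\text{ and all }q .$$

When $f$ is a submersion, this is essentially due to Finski [Fin24], who builds the metrics from the Harder–Narasimhan filtrations of the direct images of $L^{\otimes k}$. His theorem is the closest predecessor of Theorem 1.4 that we know.

One may hope for more. The strongest statement would be that the nearly optimal forms can be chosen linearly on the whole of $H^{1,1}(X,\mathbb R)$. One may also hope for a uniform version of Demailly's theorem [Dem11] that the Morse inequalities are sharp in every degree on projective surfaces. Both statements are false.

**(1.7) Theorem.**

(i) *Let $X$ be compact Kähler, and let $\Pi\subset H^{1,1}(X,\mathbb R)$ be a subspace of dimension greater than $n^2$ containing a class of positive volume. There are $c>0$ and a bounded set $Q\subset\Pi$ of non-pseudoeffective classes with the following property: every linear map $\alpha\mapsto u_\alpha$ which assigns a smooth representative to each $\alpha\in\Pi$ satisfies*
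$$\sup_{\alpha\in Q}M_0(u_\alpha)\ge c .$$

(ii) *Let $X=\mathbb P^1\times\mathbb P^1$, and let $\omega\in c_1(\mathcal O(1,1))$ be a Kähler form for which the two rulings are not everywhere orthogonal. Put $J=[-2,-1]\cup[0,1]$. There is $c>0$ such that every smooth $u\in c_1(\mathcal O(1,0))$ satisfies*
$$\sup_{t\in J}M_1(u+t\omega)\ge c ,$$
*although $\widehat h^1(X,\mathcal O(1+t,t))=0$ for all rational $t\in J$.*

The number $n^2$ in (i) cannot be lowered. On a complex torus $H^{1,1}(X,\mathbb R)$ has dimension $n^2$, and the translation invariant representatives satisfy $M_0=\operatorname{Vol}$. Part (ii) shows that Corollary 1.6 does not extend to directions of rank two.

We do not decide which linear families of dimension between $2$ and $n^2$ have nearly optimal lifts. Nor do we settle Demailly's question for a general line bundle in degrees $0<q<n$.

**(1.8) Remark.** In [Dem11, Remark 1.6], Demailly asks whether the algebraic Morse inequalities attached to decompositions $\mu^*L=A-B$, with $\mu$ a modification and $A$, $B$ nef, are already optimal. In degree $0$ this would mean that $\operatorname{Vol}(L)=\inf A^n$. This fails when $L=\mathcal O(E)$ for a $(-1)$-curve $E$ on a surface. Indeed, $A\cdot\mu^*E\ge0$ gives $B\cdot\mu^*E\ge1$, hence $A^2\ge A\cdot B\ge1$, whereas $\operatorname{Vol}(L)=0$.

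Corollary 1.5 (ii) shows that the situation is as good as possible at the level of forms: any one decomposition into Kähler classes on $X$ itself suffices, and the form representing $B$ may be prescribed. Together with the elementary inequality
$$\prod_j(\lambda_j-1)^+\ge\Big(1-\sum_j\lambda_j^{-1}\Big)\prod_j\lambda_j\qquad(\lambda_j>0),$$
it also gives back Tosatti's inequality $\operatorname{Vol}(A-B)\ge A^n-nA^{n-1}\cdot B$ for Kähler classes [Tos26].

## 2. Localization on the contact set

In this section $X$ need not be Kähler. Fix a hermitian metric $\omega$ and a smooth volume form $dm$ of total mass $1$. If $u$ has eigenvalues $\lambda_1\le\dots\le\lambda_n$ with respect to $\omega$, we write $|u|=\max|\lambda_j|$. We have
$$M_0(u)=\int_X\lambda_1^+\cdots\lambda_n^+\ \omega^n ,$$
and this makes sense for forms with $L^n$ coefficients. By the minimax principle, each $\lambda_j$ is a nondecreasing and $1$-Lipschitz function of $u$. Hence
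$$u\le v\quad\Longrightarrow\quad M_0(u)\le M_0(v). \tag{2.1}$$
For the same reason, if $\eta\le\theta$ are continuous forms and $\varphi,\varphi'\in W^{2,n}(X)$, then
$$\big|M_0(\eta+dd^c\varphi)-M_0(\eta+dd^c\varphi')\big|\le n\int_X|dd^c(\varphi-\varphi')|\,\big(|\theta|+|dd^c\varphi|+|dd^c\varphi'|\big)^{n-1}\omega^n. \tag{2.2}$$
By Hölder's inequality, $M_0(\eta+dd^c\varphi)$ is thus continuous in $\varphi\in W^{2,n}$, uniformly with respect to $\eta\le\theta$.

Let $\theta$ be a smooth closed $(1,1)$-form. A function $\psi\not\equiv-\infty$ is *$\theta$-psh* if it is quasi-plurisubharmonic and $\theta+dd^c\psi\ge0$. If $\{\theta\}$ is pseudoeffective, the envelope
$$V_\theta=\sup\{\psi\ ;\ \psi\text{ is $\theta$-psh},\ \psi\le0\}$$
is itself $\theta$-psh, and we define the *contact set* $K(\theta)=\{V_\theta=0\}$. Otherwise we put $K(\theta)=\emptyset$.

The mean value inequality on small discs gives the following fact, for $\psi$ a $\theta$-psh function and $h$ a smooth function:
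$$\psi-h\ \text{ has a maximum at }x\quad\Longrightarrow\quad(\theta+dd^ch)(x)\ge0. \tag{2.3}$$

The aim of this section is to remove all positivity outside $K(\theta)$, for all forms below $\theta$ at once.

**(2.4) Proposition.** *For every $\delta>0$ there is $\varphi\in C^\infty(X,\mathbb R)$ such that*
$$M_0(\eta+dd^c\varphi)\le\int_{K(\theta)\cap X(\eta,0)}\eta^n+\delta$$
*for every continuous $(1,1)$-form $\eta\le\theta$. If $\{\theta\}$ is a Kähler class, one can also achieve $\theta+dd^c\varphi>0$.*

We first relate the right hand side to the volume. On Kähler manifolds the next lemma is known, and equality holds [DNT21].

**(2.5) Lemma.** *One has $\displaystyle\int_{K(\theta)\cap X(\theta,0)}\theta^n\le\operatorname{Vol}(\{\theta\})$.*

*Proof.* We may assume that $\{\theta\}$ is pseudoeffective. We use the following theorem of Ambrosio, Ponce and Rodiac [APR20]: if $v$ is locally integrable on an open set of $\mathbb R^N$ and $\Delta v$ is a measure, then the absolutely continuous part of $\Delta v$ vanishes almost everywhere on each level set of $v$.

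The coefficients of $dd^cV_\theta$ are measures. In a chart, for every constant positive definite hermitian matrix $(a_{jk})$, the operator $\sum a_{jk}\,\partial^2/\partial z_j\partial\overline z_k$ is a Laplacian in suitable linear coordinates. Such matrices span all hermitian matrices, so $(dd^cV_\theta)_{\rm ac}=0$ almost everywhere on $K(\theta)$. The positive current $T=\theta+dd^cV_\theta$ therefore satisfies $T_{\rm ac}=\theta$ almost everywhere on $K(\theta)$, and the lemma follows from Definition 1.1 (iii). ∎

The next lemma selects the linear operator that will replace the Monge–Ampère operator.

**(2.6) Lemma.** *Assume that $\{\theta\}$ is pseudoeffective, and let $a>\int_XV_\theta\,dm$. There is a smooth positive definite $(n-1,n-1)$-form $G$ such that*
$$dm+dd^cG\ge0\qquad\text{and}\qquad\int_X\theta\wedge G<a .$$

*Proof.* If $a>0$, a small multiple of $\omega^{n-1}$ will do. Assume that $a\le0$. Let $\mathcal K$ be the set of currents $\theta+dd^c\psi$, where $\psi$ is a nonpositive distribution with $\langle\psi,dm\rangle\ge a$. These distributions are measures of mass at most $|a|$, so $\mathcal K$ is nonempty, convex and weakly compact.

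The set $\mathcal K$ contains no positive current. Indeed, if $\theta+dd^c\psi\ge0$, then $\psi$ is given by a nonpositive $\theta$-psh function, so $\langle\psi,dm\rangle\le\int V_\theta\,dm<a$.

The cone of positive $(1,1)$-currents is convex and weakly closed. The Hahn–Banach theorem therefore gives a smooth real $(n-1,n-1)$-form $G_0$ which is nonnegative on this cone and satisfies $\max_{T\in\mathcal K}\langle T,G_0\rangle<0$. The first property means that $G_0\ge0$. Since $\mathcal K$ is compact, we may add a small multiple of $\omega^{n-1}$ and assume that $G_0$ is positive definite.

Let $b$ be the maximum of the function $-dd^cG_0/dm$, attained at a point $x_0$. This function has mean zero, so $b\ge0$. The distribution $\psi$ defined on $2n$-forms by $\langle\psi,\Phi\rangle=a\,(\Phi/dm)(x_0)$ is admissible. It gives
$$\int_X\theta\wedge G_0-ab<0 .$$
Choose $b'>b$ so close to $b$ that $\int\theta\wedge G_0<ab'$. Then $G=G_0/b'$ has the required properties. ∎

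Now let $G$ be any smooth positive definite $(n-1,n-1)$-form, and put
$$P\varphi=\frac{dd^c\varphi\wedge G}{dm},\qquad g=\frac{\theta\wedge G}{dm}.$$
The operator $P$ is elliptic of index $0$. By the maximum principle, its kernel consists of the constants and its range contains no nonzero constant. Hence there are a constant $c$ and a smooth function $\psi_0$ such that
$$P\psi_0+g=c,\qquad\max_X\psi_0=0. \tag{2.7}$$

**(2.8) Lemma.** *Assume that $c>0$, and fix $p>2n$. There is a continuous function $\varphi\in W^{2,p}(X)$ such that*

(i) *$\varphi\le0$ and $P\varphi+g\ge0$;*

(ii) *$P\varphi+g=0$ almost everywhere on $\{\varphi<0\}$;*

(iii) *$\varphi\ge\psi$ for every $\theta$-psh function $\psi\le0$.*

*Proof.* Put $C=\max g$. Evaluating (2.7) at a maximum of $\psi_0$ shows that $C\ge c$. For each integer $k\ge1$, consider the equation
$$P\varphi_k+g=e^{k\varphi_k}.$$
The function $\psi_0+k^{-1}\log c$ is a subsolution, and it lies below the constant supersolution $k^{-1}\log C$. The method of sub- and supersolutions gives a smooth solution with
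$$\psi_0+k^{-1}\log c\ \le\ \varphi_k\ \le\ k^{-1}\log C .$$
Thus $\varphi_k$ and $P\varphi_k$ are uniformly bounded. By the $L^p$ estimates ([GT83], Theorem 9.11), a subsequence converges weakly in $W^{2,p}$, and uniformly, to a function $\varphi$. Property (i) is clear. Property (ii) holds because $e^{k\varphi_k}\to0$ locally uniformly on $\{\varphi<0\}$.

To prove (iii), let $0<\sigma<1$ and put $\psi_\sigma=(1-\sigma)\psi+\sigma\psi_0\le0$. Let $x$ be a maximum point of the upper semicontinuous function $\psi_\sigma-\varphi_k$. Applying (2.3) to $h=(\varphi_k-\sigma\psi_0)/(1-\sigma)$, we find
$$\theta+dd^c\varphi_k\ge\sigma(\theta+dd^c\psi_0)\quad\text{at }x .$$
Taking the wedge product with $G$ gives $e^{k\varphi_k(x)}\ge\sigma c$. Therefore, on all of $X$,
$$\psi_\sigma-\varphi_k\le-\varphi_k(x)\le-k^{-1}\log(\sigma c).$$
It remains to let $k\to+\infty$ and then $\sigma\to0$. ∎

*Proof of Proposition 2.4.* Suppose first that, for some $G$, the constant in (2.7) satisfies $c\le0$. Then $\theta+dd^c\psi_0$ is nowhere positive definite, and neither is $\eta+dd^c\psi_0$. So $\varphi=\psi_0$ satisfies the required inequality.

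This covers the case where $\{\theta\}$ is not pseudoeffective. Indeed, Lamari's criterion ([Lam99], Lemme 3.3) then provides a smooth positive definite $G$ with $dd^cG=0$ and $\int\theta\wedge G<0$. Integrating (2.7) gives $c=\int\theta\wedge G<0$.

We may now assume that $\{\theta\}$ is pseudoeffective and that $c>0$ for every $G$. For $\nu\ge1$, take $G_\nu$ from Lemma 2.6 with $a=\int V_\theta\,dm+1/\nu$, and let $w_\nu$ be the corresponding function from Lemma 2.8. Then $V_\theta\le w_\nu\le0$. Using $dm+dd^cG_\nu\ge0$, Stokes' formula and 2.8 (i), we get
$$\int_Xw_\nu\,dm\le-\int_Xw_\nu\,dd^cG_\nu=-\int_Xdd^cw_\nu\wedge G_\nu\le\int_X\theta\wedge G_\nu<\int_XV_\theta\,dm+\frac1\nu .$$
Put $K_\nu=\{w_\nu=0\}$. For every $\sigma>0$, Chebyshev's inequality applied to $w_\nu-V_\theta\ge0$ gives
$$m\big(K_\nu\smallsetminus K(\theta)\big)\le m\big(\{-\sigma<V_\theta<0\}\big)+\frac1{\nu\sigma}.$$
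Hence $m(K_\nu\smallsetminus K(\theta))\to0$ as $\nu\to+\infty$.

The gradient of a Sobolev function vanishes almost everywhere on each level set ([GT83], Lemma 7.7). Applying this twice, we see that $dd^cw_\nu=0$ almost everywhere on $K_\nu$. Almost everywhere outside $K_\nu$ we have $(\eta+dd^cw_\nu)\wedge G_\nu\le0$ by 2.8 (ii), so $\eta+dd^cw_\nu$ is not positive definite there. Consequently
$$M_0(\eta+dd^cw_\nu)=\int_{K_\nu\cap X(\eta,0)}\eta^n\le\int_{K(\theta)\cap X(\eta,0)}\eta^n+\int_{K_\nu\smallsetminus K(\theta)}|\theta|^n\,\omega^n .$$
Fix $\nu$ so that the last term is at most $\delta/2$. By (2.2), any smooth $\varphi$ close enough to $w_\nu$ in $W^{2,p}$ satisfies the required inequality for all $\eta\le\theta$.

Finally, assume that $\{\theta\}$ contains a Kähler form $\omega_1=\theta+dd^c\psi_1$. In this case we use $V_\theta$ itself. The envelope in a Kähler class is of class $C^{1,1}$ ([Tos18], [CZ19], following [Ber19]), and $(\theta+dd^cV_\theta)^n=0$ outside $K(\theta)$ by [BT82]. So the semipositive form $\theta+dd^cV_\theta$ is degenerate almost everywhere outside $K(\theta)$, and it equals $\theta$ almost everywhere on $K(\theta)$. As above,
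$$M_0(\eta+dd^cV_\theta)=\int_{K(\theta)\cap X(\eta,0)}\eta^n\qquad\text{for all }\eta\le\theta .$$
By (2.2), it suffices to approximate $V_\theta$ in $W^{2,p}$ by smooth functions $\varphi$ with $\theta+dd^c\varphi>0$.

The function $w=(1-\sigma)V_\theta+\sigma\psi_1$ is close to $V_\theta$ for small $\sigma>0$, and $\theta+dd^cw\ge\sigma\omega_1$. Let $(\chi_i)$ be a partition of unity subordinate to finitely many charts, and let $w_{i,r}$ be the convolution of $w$ at scale $r$ in the $i$-th chart. Then $w_r=\sum\chi_iw_{i,r}$ tends to $w$ in $W^{2,p}$ as $r\to0$. Since $\sum\chi_i=1$ and $w_{i,r}\to w$ in $C^1$ on the support of $\chi_i$, the difference $dd^cw_r-\sum\chi_i\,dd^cw_{i,r}$ tends to $0$ uniformly. Hence $\theta+dd^cw_r\ge\frac\sigma2\omega_1$ for small $r$. ∎

## 3. Proof of the uniform infimum formula

We begin with finite families, for which no Kähler assumption is needed.

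**(3.1) Proposition.** *Let $\theta_1\le\dots\le\theta_N$ be smooth closed $(1,1)$-forms on a compact complex manifold. For every $\varepsilon>0$ there is a smooth function $\varphi$ such that*
$$M_0(\theta_j+dd^c\varphi)\le\operatorname{Vol}(\{\theta_j\})+\varepsilon,\qquad 1\le j\le N .$$
*If $\{\theta_N\}$ is a Kähler class, one can also achieve $\theta_N+dd^c\varphi>0$.*

*Proof.* Put $\delta=\varepsilon/N$ and $\varphi_0=0$. Given $\varphi_{j-1}$, apply Proposition 2.4 to the form $\theta=\theta_j+dd^c\varphi_{j-1}$, and let $\varphi_j$ be the sum of $\varphi_{j-1}$ and the resulting function.

Taking $\eta=\theta$ and using Lemma 2.5, we obtain
$$M_0(\theta_j+dd^c\varphi_j)\le\operatorname{Vol}(\{\theta_j\})+\delta. \tag{3.2}$$
For $i<j$ we may take $\eta=\theta_i+dd^c\varphi_{j-1}\le\theta$, which gives
$$M_0(\theta_i+dd^c\varphi_j)\le M_0(\theta_i+dd^c\varphi_{j-1})+\delta. \tag{3.3}$$
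By (3.2) and (3.3), the function $\varphi=\varphi_N$ satisfies all $N$ inequalities. If $\{\theta_N\}$ is Kähler, we use the last assertion of Proposition 2.4 at the final step. ∎

*Proof of Theorem 1.4.* The lower bound is (1.2). The function $v(t)=\operatorname{Vol}(\{\theta_t\})$ is continuous, nonnegative and nondecreasing on $(-\infty,t_0]$. We can therefore choose $s_1<\dots<s_N=t_0$ such that $v$ varies by at most $\varepsilon/2$ on $(-\infty,s_1]$ and on each interval $[s_{j-1},s_j]$.

Apply Proposition 3.1 to the forms $\theta_{s_j}$, with $\varepsilon/2$ in place of $\varepsilon$. Given $t\le t_0$, let $j$ be the least index with $t\le s_j$. By (2.1),
$$M_0(\theta_t+dd^c\varphi)\le M_0(\theta_{s_j}+dd^c\varphi)\le v(s_j)+\frac\varepsilon2\le v(t)+\varepsilon .$$
The positivity assertion is contained in Proposition 3.1. ∎

*Proof of Corollaries 1.5 and 1.6.* Let $\gamma\ge0$ be a smooth closed $(1,1)$-form, and suppose that $\alpha+t_0\{\gamma\}$ is Kähler. Pick $u_0\in\alpha$, apply Theorem 1.4 to $\theta_t=u_0+t\gamma$, and put $u=u_0+dd^c\varphi$. For $t\ge t_0$ the form $u+t\gamma$ is Kähler, so its Morse integral equals the volume of its class. Thus
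$$u+t_0\gamma>0,\qquad 0\le M_0(u+t\gamma)-\operatorname{Vol}(\alpha+t\{\gamma\})\le\varepsilon\quad\text{for all }t\in\mathbb R. \tag{3.4}$$
With $\gamma=\omega$ this is Corollary 1.5 (i). Part (ii) is the case $t_0=0$, with $t$ replaced by $-t$, combined with (1.2).

In Corollary 1.6, the bundle $L+t_0F$ is ample for large $t_0$. So (3.4) applies and gives the case $q=0$. At every point, $u+t\gamma$ agrees with $u+t_0\gamma$ on $\ker df$, which has codimension at most one. Hence $u+t\gamma$ has at least $n-1$ positive eigenvalues. For $q\ge2$ it follows that $M_q(u+t\gamma)=0$, and that $\widehat h^q(X,L+tF)=0$ by (1.2). Integration of $(u+t\gamma)^n$ and the Riemann–Roch formula now give
$$M_1(u+t\gamma)=M_0(u+t\gamma)-(L+tF)^n,$$
$$\widehat h^1(X,L+tF)=\widehat h^0(X,L+tF)-(L+tF)^n .$$
The case $q=1$ thus follows from the case $q=0$. ∎

## 4. Obstructions to further uniformity

The ordering assumption in Proposition 3.1 cannot be dropped, even for two forms on a curve. Let $h$ be a nonconstant smooth function on a compact curve, and put $\theta_\pm=\pm dd^ch$. Both classes have volume $0$. However, for every $\varphi$,
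$$M_0(\theta_++dd^c\varphi)+M_0(\theta_-+dd^c\varphi)=\frac12\int_X|dd^c(\varphi+h)|\,\omega+\frac12\int_X|dd^c(\varphi-h)|\,\omega\ \ge\int_X|dd^ch|\,\omega>0 .$$

Theorem 1.7 (i) says that large families remain obstructed when the representatives may be chosen freely. The dimension count in its proof is modelled on Kuiper's bound for the codimension of a tight immersion [Kui70].

*Proof of Theorem 1.7 (i).* Equip $\Pi$ with a euclidean norm and with the Lebesgue measure $d\alpha$. The pseudoeffective classes of $\Pi$ form a closed convex cone $\mathcal C$, which contains no line since $X$ is Kähler. By compactness of the unit sphere, there is $d>0$ such that, for every unit vector $\kappa\in\Pi$, one of the two vectors $\pm\kappa$ is at distance at least $d$ from $\mathcal C$. Fix $R>1/d$ and put
$$Q=B(0,R+1)\smallsetminus\mathcal C .$$

Let $\alpha\mapsto u_\alpha$ be a linear choice of representatives. Let $D_x(\alpha)$ be the product of the positive parts of the eigenvalues of $u_\alpha(x)$ with respect to $\omega$. Hermitian forms on $T_{X,x}$ make up a real vector space of dimension $n^2<\dim\Pi$. Hence, for each $x$, there is a unit vector $\kappa\in\Pi$ with $u_\kappa(x)=0$. After changing the sign of $\kappa$ if necessary, the ball $B(R\kappa,1)$ is contained in $Q$. Since $D_x$ is invariant under translation by $R\kappa$,
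$$\int_{B(0,1)}D_x(\alpha)\,d\alpha=\int_{B(R\kappa,1)}D_x(\alpha)\,d\alpha\le\int_QD_x(\alpha)\,d\alpha .$$
Integrating over $x$ and using (1.2), we get
$$\int_{B(0,1)}\operatorname{Vol}(\alpha)\,d\alpha\le\int_QM_0(u_\alpha)\,d\alpha .$$
The left hand side does not depend on the representatives. It is positive because the volume is continuous, homogeneous and not identically zero on $\Pi$. Dividing it by the measure of $Q$ gives the constant $c$. ∎

For part (ii) we need to know that small Morse integrals of index $1$ force a form to be almost semipositive.

**(4.1) Lemma.** *Let $(X,\omega)$ be a compact Kähler surface. Let $u_\nu$ be smooth representatives of a nef class, and assume that*
$$\varepsilon_\nu=\sup_{0\le t\le1}M_1(u_\nu+t\omega)\longrightarrow0 .$$
*Then the negative part of the smallest eigenvalue of $u_\nu$ tends to $0$ in $L^1(X)$.*

*Proof.* Let $\lambda_1\le\lambda_2$ be the eigenvalues of $u_\nu$. For $0\le t\le1$ the class of $v=u_\nu+t\omega$ is nef, so (1.2) gives
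$$M_0(v)\ge\{v\}^2=M_0(v)-M_1(v)+M_2(v).$$
Thus $M_2(v)\le M_1(v)$, and therefore
$$\int_{\{\lambda_1+t<0\}}|\lambda_1+t|\,|\lambda_2+t|\ \omega^2\le2\varepsilon_\nu. \tag{4.2}$$
Fix $0<\sigma\le1$ and let $S=\{\lambda_1<-2\sigma\}$. On $S$ we have $|\lambda_1+t|\ge|\lambda_1|/2$ for $t=0$ and $t=\sigma$, while $|\lambda_2|+|\lambda_2+\sigma|\ge\sigma$. Adding the inequalities (4.2) for these two values of $t$ gives $\int_S|\lambda_1|\,\omega^2\le8\varepsilon_\nu/\sigma$. Hence
$$\int_X(-\lambda_1)^+\,\omega^2\le2\sigma\int_X\omega^2+\frac{8\varepsilon_\nu}{\sigma}.$$
We conclude by letting $\nu\to+\infty$ and then $\sigma\to0$. ∎

*Proof of Theorem 1.7 (ii).* For $t\in J$ the numbers $1+t$ and $t$ are both nonnegative or both nonpositive. The vanishing of $\widehat h^1$ thus follows from the Künneth formula.

Suppose that there are smooth forms $u_\nu\in c_1(\mathcal O(1,0))$ with $\sup_{t\in J}M_1(u_\nu+t\omega)\to0$. On a surface $M_1(-v)=M_1(v)$, and
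$$-(u_\nu+t\omega)=(\omega-u_\nu)+(-1-t)\,\omega .$$
So Lemma 4.1 applies both to $u_\nu$ and to $\omega-u_\nu\in c_1(\mathcal O(0,1))$. It gives functions $r_\nu\ge0$, tending to $0$ in $L^1$, such that
$$-r_\nu\,\omega\le u_\nu\le(1+r_\nu)\,\omega .$$
A subsequence of $(u_\nu)$ therefore converges weakly to a closed current $T\in c_1(\mathcal O(1,0))$ with $0\le T\le\omega$.

Let $z,w$ be local coordinates on the two factors, and let $\omega_z,\omega_w$ be the pull-backs of the two Fubini–Study forms. The positive measure $T\wedge\omega_z$ has mass $\mathcal O(1,0)^2=0$, so the coefficient of $dw\wedge d\overline w$ in $T$ vanishes. By positivity, the coefficient of $dz\wedge d\overline w$ vanishes too. The same argument with $\omega_w$ shows that $\omega-T$ has no $dz\wedge d\overline w$ term either. Hence $\omega$ has no such term. This means that the two rulings are everywhere orthogonal, contrary to the assumption. ∎
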